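# A polylogarithmic flow–cut theorem for fading wireless networks with arbitrary node placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madan, Shah and Lévêque approximated the maximum product multicommodity flow of a Gaussian fading network by a sparsest cut. Their approximation factor depends on the node placement and can exceed $n^2$. For polynomial path loss of exponent $\alpha>2$, and fading that becomes known to all nodes after each slot, we prove that the cut-set bound approximates the entire multiple-unicast capacity region for every placement. For bounded power and density, the factor is $O(\log D\,\log^4 n)$, where $D$ is the diameter. The linear dependence on $\log D$ is necessary, even for product flows. We also show that a random extended network with $2<\alpha<3$ has throughput $\Theta(n^{2-\alpha/2})$, which removes the $n^{o(1)}$ loss of hierarchical cooperation.

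## 1. Introduction

### 1.1 Model

A set $V$ of $n\ge2$ nodes lies in $[0,D)^2$, where $D=2^L$ and $L\ge1$ is an integer. Each unit square of the integer grid contains at most $\Delta$ nodes. Let $r_{ij}$ be the distance between $i$ and $j$, and put $g_{ij}=g(r_{ij})$.

The path loss $g:[0,\infty)\to(0,1]$ is nonincreasing. For some $\alpha>2$ and $\kappa\ge1$ it satisfies
$$
g(1)\ge \kappa^{-1},\qquad g(2r)\ge \kappa^{-1}g(r),\qquad g(tr)\le \kappa t^{-\alpha}g(r)\qquad(r,t\ge1). \tag{1}
$$
One example is $g(r)=(1+r)^{-\alpha}$. The law $r^{-\alpha}$ is also covered, for any placement: take the minimum distance as the unit of length, so that $\Delta\le4$.

Logarithms are binary. Unless stated otherwise, the constants $c,C>0$ depend only on $\alpha$ and $\kappa$.

In slot $t$, node $j$ receives
$$
Y_j(t)=\sum_{i\ne j}H_{ji}(t)X_i(t)+Z_j(t),\qquad H_{ji}(t)=\sqrt{g_{ij}}\,\hat H_{ji}(t).
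$$
The noises are independent $\mathcal{CN}(0,1)$ variables, and each node has average power at most $P$. The variables $\hat H_{ji}(t)$ are i.i.d. over $i,j,t$. They are either $\mathcal{CN}(0,1)$ (Rayleigh fading) or uniform on the unit circle (phase fading).

Every node learns the matrix $\hat H(t)$ together with its output $Y_j(t)$. Thus receivers have full channel state information (CSI), but no transmitter knows the current fading.

Let $\Lambda$ be the closure of the set of achievable traffic matrices $\lambda=(\lambda_{ij})$, with an independent message for each ordered pair. For $S\subseteq V$ put
$$
\lambda(S,S^c)=\sum_{i\in S,\,j\notin S}\lambda_{ij},\qquad 
\operatorname{Cut}(S)=\mathbb E\log\det(I+PH_SH_S^*),\qquad H_S=(H_{ji})_{j\notin S,\,i\in S}.
$$
Every $\lambda\in\Lambda$ satisfies the *cut condition*: $\lambda(S,S^c)\le\operatorname{Cut}(S)$ for all $S$ (Lemma 7).

A *product multicommodity flow* has $\lambda_{ij}=f\pi_i\pi_j$ for given weights $\pi_i\ge0$. Let $f_\pi^*$ be the largest feasible $f$, and put
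$$
\Upsilon_\pi=\min_{S:\ \pi(S)\pi(S^c)>0}\frac{\operatorname{Cut}(S)}{\pi(S)\pi(S^c)} .
$$
For any nonzero traffic matrix, $p$ denotes the number of nodes that are sources or destinations.

### 1.2 Previous results

Madan, Shah and Lévêque [1] bound $f_\pi^*$ above and below by cut quantities whose ratio is
$$
O\big((1+d(r)^2)(1+\delta(r))(1+\gamma(r))\log p\big).
$$
Here $r$ is any radius at which the disk graph on $V$ is connected, and $d(r)$ is the maximum degree of that graph. The terms $\delta(r),\gamma(r)\ge0$ measure the effect of links longer than $r$. For two square grids of $n/2$ nodes at distance $\sqrt n$ from each other, the guarantee is no better than order $n^2$.

Later work gives much better factors under further restrictions.

* **Random placement, permutation traffic.** Özgür, Lévêque and Tse [2] achieve total throughput $n^{1-o(1)}$ in dense networks (area 1) and $n^{2-\alpha/2-o(1)}$ in extended networks (area $n$). After optimization the loss is $\exp(\Theta(\sqrt{\log n}))$ [3, 4, 5].
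* **Arbitrary placement, permutation traffic.** In area $n$, with minimum separation and current transmitter CSI, Niesen, Gupta and Shah [6] achieve $n^{2-\alpha/2-o(1)}$. For $\alpha\le3$ and random pairings they prove the upper bound $O(n^{2-\alpha/2}\log^6n)$.
* **Random placement, general traffic.** The same authors [7] determine the capacity region within a factor $n^{o(1)}$. For $\alpha\le5$ the traffic must be balanced.
* **Arbitrary placement and traffic, dense networks.** Niesen [8] obtains a factor $O(\log n)$. This requires current transmitter CSI and a signal-to-noise ratio bounded below for *every* pair of nodes.
* **General bidirected networks.** Kannan and Viswanath [9] obtain a factor $O(\log k)$ for $k$ unicasts. For fading Gaussian networks they use transmitter CSI and also lose a power factor that grows with the maximum degree. In the geometric model that degree is $n-1$.

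Outside the dense regime, I know of no earlier subpolynomial factor for arbitrary placements. This is so even for product flows, and under any CSI assumption.

### 1.3 New results

Put $\nu=\log(2+\Delta P)$.

**Theorem 1.** For every placement and every nonzero $\lambda$ satisfying the cut condition,
$$
\lambda/\Gamma\in\Lambda,\qquad \Gamma=C\,\nu^5\,(L+\Delta)\,\log^3 n\,\log p .
$$
In particular, $\Upsilon_\pi/\Gamma\le f^*_\pi\le\Upsilon_\pi$ for all weights $\pi$. Moreover, for any nonzero $\lambda$, a linear program of polynomial size determines $\max\{t:t\lambda\in\Lambda\}$ within a factor $\Gamma$.

For bounded $P$ and $\Delta$, this gives $\Gamma=O(L\log^4n)$, which is $O(\log^5n)$ when $D\le n^{O(1)}$. The factor remains polylogarithmic if $P$ is polynomial and $\Delta$ is polylogarithmic in $n$.

**Theorem 2.** Place $n$ nodes independently and uniformly in a square of area $n$. Let $g(r)=(1+r)^{-\alpha}$ or $g(r)=r^{-\alpha}$. With probability $1-o(1)$ the following hold.

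(a) For $\alpha>2$ and any $P=P(n)$, every traffic matrix whose row and column sums are at most
$$
c\min\{(\log n)^{-1-4/\alpha},\ Pn^{1-\alpha/2}\}
$$
is feasible.

(b) For $2<\alpha<3$ and fixed $P$, the maximum total throughput is $\Theta(n^{2-\alpha/2})$, both for uniform traffic and for a random permutation.

Dense networks correspond to $P=n^{\alpha/2}$. For them, (a) gives throughput $\Omega(n/\log^{1+4/\alpha}n)$ without current transmitter CSI.

**Theorem 3.** There are Rayleigh networks with $P=\Delta=1$, $\alpha=3$, $\kappa=8$ and $n$ arbitrarily large, and weights $\pi$, such that
$$
f_\pi^*\le 36\,\Upsilon_\pi/L .
$$
One can arrange either $L=\Theta(\log n)$ or $L=\Theta(n)$.

So the dependence on $L$ in Theorem 1 is optimal up to powers of $\log n$.

**Scope.** The improvement is in the guarantee over all placements and all traffic. On special networks, such as a grid with $\alpha>3$, the bound of [1] can have fewer logarithms. Also, [1] allows any decreasing $g$, and its decoders use only their own incoming coefficients. We assume (1), and our nodes use past coefficients of other links. I do not claim that the powers of $\log n$ are optimal.

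### 1.4 Method and sources

We use the two-phase form of hierarchical cooperation [4, 10], with quantize-and-hash relaying [11, 12]. Earlier versions lose a constant factor at each level. We show that the traffic passed to the next level need only grow by a factor $1+\varepsilon$, however unequal the cluster sizes are. The price is polynomial in $1/\varepsilon$, and it *adds* over the levels. The key is to quantize far above the noise level. Coarse quantization was used to reduce relaying losses in [5, 13].

Nodes in sparse regions are served by a well-populated subset, as in [6]. Since beamforming is unavailable, we reach them with the retrospective broadcast scheme of Maddah-Ali and Tse [14]. We run that scheme at polylogarithmic signal-to-noise ratio, by letting it deliver its own noise corrections.

Together these tools emulate a wired network with edge and node capacities. We then apply the rounding argument of [15, 16].

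## 2. A coding lemma

Call a symmetric real random variable $\xi$ *strictly subgaussian* if $\mathbb Ee^{s\xi}\le e^{s^2\mathbb E\xi^2/2}$ for all real $s$. This property is preserved by scaling and by independent sums. Comparing Taylor expansions shows that it implies $\mathbb E\xi^4\le3(\mathbb E\xi^2)^2$. In both fading models, $\operatorname{Re}\hat H_{ji}$ is strictly subgaussian with variance $1/2$.

Throughout, $R=1/10$. For a *precision* $\varepsilon\in(0,1]$, put $\sigma=\varepsilon/100$.

Let $I$ and $J$ be disjoint nonempty sets of size at most $a$. An *$(a,\varepsilon)$-channel* from $I$ to $J$ has inputs $x_i(t)\in\{\pm1\}$ and real outputs
$$
Y_j(t)=\bar Y_j(x)(t)+Z_j(t),\qquad \bar Y_j(x)(t)=\sum_{i\in I}G_{ji}(t)x_i(t).
$$
All the $G_{ji}(t)$ and $Z_j(t)$ are strictly subgaussian. They are independent of each other and of the inputs, and
$$
\mathbb EG_{ji}(t)^2\ge1/a,\qquad \mathbb EZ_j(t)^2\le\sigma^2 .
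$$
They need not be identically distributed. The coefficients $G$ become known to everyone afterwards.

Our codes use shared randomness, which is removed in Lemma 3. A *$k$-bit hash* is the value of a fresh, uniformly random function into $\{0,1\}^k$. The block length $N$ tends to infinity with everything else fixed. Lengths are specified up to $o(N)$, which absorbs rounding. *Reliably* means with error probability tending to zero, uniformly over the messages and the permitted channel laws.

**Lemma 1.** Suppose each $i\in I$ has a message of at most $RN|J|/a$ bits. It sends the corresponding word $X_i\in\{\pm1\}^N$ from an independent, uniformly random codebook. Let the $U_j\in[0,1)^N$ be independent uniform dithers, and put
$$
Q_j=\lfloor Y_j+U_j\rfloor,\qquad \bar Q_j=\lfloor \bar Y_j(X)+U_j\rfloor .
$$
The following can be decoded reliably.

(a) All messages, from $G$ and a $(1+\varepsilon)RN$-bit hash of each $Q_j$.

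(b) All messages, from $G$ and a $(1+\delta)RN$-bit hash of each $\bar Q_j$, for any fixed $\delta\in(0,1]$.

(c) The vector $\bar Q_j$, from $Y_j$ and an $\varepsilon RN$-bit hash of $\bar Q_j$.

*Proof.* **Lists.** For $v\in\mathbb R^N$ let
$$
\mathcal L(v)=\Big\{q\in\mathbb Z^N:\ \sum_t\operatorname{dist}\big(v(t),[q(t),q(t)+1]\big)\le\sigma^2N\Big\}.
$$
The indicator of $q\in\mathcal L(v)$ is at most $\exp(\sigma N-\sigma^{-1}\sum_t\operatorname{dist}(v(t),[q(t),q(t)+1]))$. So for fixed $y$ and a uniform dither $U$,
$$
\mathbb E|\mathcal L(y+U)|\le e^{\sigma N}\Big(\int_{\mathbb R} e^{-\operatorname{dist}(s,[0,1])/\sigma}ds\Big)^N=e^{\sigma N}(1+2\sigma)^N\le2^{5\sigma N}. \tag{2}
$$
Also, with probability $1-o(1)$,
$$
Q_j\in\mathcal L(\bar Y_j(X)+U_j)\quad\text{and}\quad \bar Q_j\in\mathcal L(Y_j+U_j). \tag{3}
$$
Indeed, in both cases the distances are independent over $t$ and distributed as $(|Z_j(t)|-U_j(t))_+$. Their sum has mean at most $\sigma^2N/2$ and variance at most $\sigma^2N$. Chebyshev's inequality gives (3).

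Since $\varepsilon R=10\sigma$, part (c) follows from (2), (3) and a union bound on hash collisions.

**A moment estimate.** For $S\subseteq I$ and $T\subseteq J$, define
$$
m_T(x,q)=\exp\Big(-\tfrac12\sum_{j\in T}\big\|q_j+\tfrac12\mathbf 1-U_j-\bar Y_j(x)\big\|^2\Big).
$$
Let $\bar m_{S,T}(x,q)$ be the average of $m_T(x',q)$ over all sign arrays $x'$ that agree with $x$ outside $S$. We claim that
$$
\mathbb E\,\frac{\bar m_{S,T}(X,Q)}{m_T(X,Q)}\le 2^{-e(S,T)N},\qquad e(S,T)=0.11\,\frac{|S||T|}{a}. \tag{4}
$$

Let $X'$ be $X$ with the words in $S$ resampled. The left side of (4) equals $\mathbb E[m_T(X',Q)/m_T(X,Q)]$. Given $X$ and $X'$, this ratio is a product of independent factors, one for each $j\in T$ and each $t$. The factor for $(j,t)$ is $\exp(-\xi\zeta-\zeta^2/2)$, where
$$
\xi=Q_j(t)+\tfrac12-U_j(t)-\bar Y_j(X)(t),\qquad \zeta=\bar Y_j(X)(t)-\bar Y_j(X')(t).
$$
The variable $\xi$ is $Z_j(t)$ plus an independent uniform variable on $(-\frac12,\frac12]$, and it is independent of $\zeta$. Hence $\mathbb Ee^{s\xi}\le e^{s^2/4}$, and the factor has mean at most $\mathbb Ee^{-\zeta^2/4}$.

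Let $d$ be the Hamming distance between $X(t)$ and $X'(t)$. If $d>0$, put $v=\mathbb E\zeta^2\ge4d/a$ and $u=d/(3a)\le1/3$. Since $u/v\le1/4$ and $\mathbb E\zeta^4\le3v^2$,
$$
\mathbb Ee^{-\zeta^2/4}\le\mathbb Ee^{-u\zeta^2/v}\le1-u+\tfrac32u^2\le e^{-d/(6a)} .
$$
The resulting bound also holds for $d=0$.

The distances $d$ are independent over $t$, with law $\mathrm{Bin}(|S|,\frac12)$. With $z=|T|/(6a)\le1/6$,
$$
\mathbb Ee^{-dz}=\Big(\frac{1+e^{-z}}2\Big)^{|S|}\le e^{-\frac{11}{24}z|S|}.
$$
Since $\frac{11}{144}\log e>0.11$, this proves (4).

**Decoding.** Accept a message tuple with codewords $x$ if there is a witness $q=(q_j)_{j\in J}$ such that

1. each $q_j$ lies in $\mathcal L(\bar Y_j(x)+U_j)$ and has the given hash;
2. $m_T(x,q)\ge N^{-1}2^{e(S,T)N}\bar m_{S,T}(x,q)$ for all $S$ and $T$.

By (3), (4) and Markov's inequality, the true tuple is accepted with probability $1-o(1)$, with witness $Q$.

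Fix a false tuple that differs from the true one exactly on $S\ne\emptyset$, and let $X'$ be its codewords. Fix $T\subseteq J$. Suppose the tuple has a witness $q$ with $\{j:q_j=Q_j\}=T$. Then two events occur.

The first is
$$
m_T(X',Q)\ge N^{-1}2^{e(S,T)N}\bar m_{S,T}(X',Q).
$$
The words $(X'_i)_{i\in S}$ are uniform and independent of $(X,G,Z,U)$. So Markov's inequality bounds the probability of this event by $N2^{-e(S,T)N}$. The event does not involve the dithers or hash functions of receivers outside $T$.

The second is that, for each $j\notin T$, the list $\mathcal L(\bar Y_j(X')+U_j)$ contains a vector other than $Q_j$ with the same hash as $Q_j$. Condition on everything except the dithers and hash functions outside $T$. By (2), this event has conditional probability at most $2^{-(R+5\sigma)N|J\setminus T|}$.

There are at most $2^{RN|S||J|/a+o(N)}$ false tuples for the given $S$. Since $|S|\le a$,
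$$
\frac{R|S||J|}a-e(S,T)-(R+5\sigma)|J\setminus T|\le-0.01\frac{|S||T|}a-5\sigma|J\setminus T|<0 .
$$
A union bound proves (a). Part (b) is (a) applied to the noiseless channel, which is an $(a,\delta)$-channel for every $\delta$. ∎

## 3. Broadcasting with outdated channel knowledge

A *transmission of length $s$* is a block of $sN$ channel uses whose inputs are fixed before the block begins. Put $h=1+\ln n$.

**Lemma 2.** Consider an $(a,\varepsilon)$-channel with $|I|=a\le n$ and $\varepsilon=1/(4h)$. Suppose a single controller chooses all the inputs. Then it can reliably deliver a private $N$-bit message to every receiver, using a fixed finite list of transmissions of total length at most $100h$.

*Proof.* Let $b=|J|$. In *task $k$*, each $k$-subset $S\subseteq J$ has a message of $bN/\binom bk$ bits, and all members of $S$ want it. Let $\tau_k$ be the infimum of the total lengths of reliable schemes for task $k$. We need $\tau_1<100h$.

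Lemma 1(a) with a single receiver shows that all receivers can decode a common message at rate $R$. Hence
$$
\tau_k\le b/R. \tag{5}
$$
For $k<b$ we prove
$$
\tau_k\le s_k(1+\varepsilon R\,\tau_1)+\frac k{k+1}\tau_{k+1},\qquad s_k=\frac b{R(b-k)} . \tag{6}
$$

*Step 1.* For each $k$-set $S$, split its message equally among the $a$ inputs, and send it in $N'=s_kN/\binom bk$ channel uses. This is the rate allowed by Lemma 1 for the receiver set $J\setminus S$.

After learning $G$, the controller computes the noiseless quantizations $\bar Q_{S,j}$ for $j\notin S$. It also computes a $(1+\delta)RN'$-bit hash $F_{S,j}$ of each. By Lemma 1(b), it suffices that every member of $S$ learn all the strings $F_{S,j}$ with $j\notin S$.

*Step 2.* The controller privately sends receiver $j$ an $\varepsilon RN'$-bit hash of $\bar Q_{S,j}$, for every $S\not\ni j$. This is task 1 with at most $\varepsilon Rs_kN$ bits per receiver. By Lemma 1(c), receiver $j$ recovers each $\bar Q_{S,j}$, and therefore each $F_{S,j}$.

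*Step 3.* Each $(k+1)$-set $T$ determines $k+1$ strings $F_{T\setminus\{j\},j}$, one for each $j\in T$. Each member of $T$ knows one of them. Order these strings, and send to all of $T$ the $k$ bitwise sums modulo 2 of consecutive ones. Every member of $T$ then knows all $k+1$ strings. Taking $T=S\cup\{j\}$ shows that this meets the requirement of Step 1.

This step is an instance of task $k+1$, with total message size
$$
\binom b{k+1}k(1+\delta)RN'=(1+\delta)\frac k{k+1}\,bN .
$$

The schemes in Steps 2 and 3 use fresh randomness and are reliable for all message values. So the three steps compose reliably. Letting $\delta\to0$ gives (6).

Divide (6) by $k$ and sum over $1\le k\le\lfloor b/2\rfloor$. In this range $s_k\le2/R$. Bounding the remaining term by (5), we obtain
$$
\tau_1\le\frac{2h}R(1+\varepsilon R\,\tau_1)+\frac2R=\frac{2h+2}R+\frac{\tau_1}2 .
$$
Since $\tau_1$ is finite, $\tau_1\le8h/R=80h$. ∎

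## 4. Scheduling

A *box* is a half-open axis-parallel square of side $r=2^\ell$, where $\ell\ge0$. Its corners lie in $\mathbb Z^2$ if $\ell=0$, and in $(r/2)\mathbb Z^2$ otherwise. The quadrants of a box of side at least 2 are boxes. The boxes of any one side split into at most four families of disjoint boxes.

A *plan* is a finite sequence of transmissions that does not depend on $N$. Each transmission is assigned a box, and uses an $(a,\varepsilon)$-channel between two sets of nodes in that box. Between transmissions, a node may compute with its messages, its past outputs, past coefficients and shared randomness. A plan *delivers* $\lambda$ if it reliably conveys $\lambda_{ij}N$ bits from each $i$ to each $j$.

Let $\operatorname{load}(B,\varepsilon)$ be the total length of the transmissions with box $B$ and precision $\varepsilon$. Define
$$
\mathsf{time}=\sum_{r,\varepsilon}\varepsilon^{-4/\alpha}\max_{B\text{ of side }r}\operatorname{load}(B,\varepsilon).
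$$
A transmission of length $s$ in a box of side $r$ costs each of its transmitters *energy*
$$
\frac{s}{\varepsilon^2\,a\,g(r)} .
$$
Let $\mathsf{energy}$ be the largest total cost to any node. Both quantities are subadditive when plans are concatenated.

**Lemma 3.** If a plan delivers $\lambda$, then $\lambda\big/\big(C\max\{\mathsf{time},\mathsf{energy}/P\}\big)\in\Lambda$.

*Proof.* Fix $r$ and $\varepsilon$, and let $M=\lceil C\sigma^{-2/\alpha}\rceil\ge4$. Colour the boxes of side $r$ by their lower left corners modulo $Mr\mathbb Z^2$. There are at most $4M^2=O(\varepsilon^{-4/\alpha})$ colours.

Activate one colour at a time, and let each active box run its transmissions of precision $\varepsilon$ one after another. A transmitter sends its sign multiplied by $(2/(a\sigma^2g(2r)))^{1/2}$. A receiver keeps $\sigma\operatorname{Re}Y_j$.

Two nodes in one box are at distance at most $2r$, so each signal coefficient has variance at least $1/a$. The thermal noise has variance $\sigma^2/2$.

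The $k$-th ring of other active boxes contains $8k$ boxes, each at distance at least $kMr/2$. Each radiates total power at most $2/(\sigma^2g(2r))$. By (1), the interference has variance at most
$$
\sum_{k\ge1}8k\,\frac{g(kMr/2)}{g(2r)}\le 8\kappa\,(M/4)^{-\alpha}\sum_{k\ge1}k^{1-\alpha}\le\sigma^2/2,
$$
provided the constant in $M$ is large enough.

Given the transmitted signs, all signal coefficients and all noise-plus-interference terms depend on disjoint sets of independent variables. By symmetry, their laws do not depend on the signs. So every transmission sees an $(a,\varepsilon)$-channel.

Do this for each pair $(r,\varepsilon)$ in turn. Then one instance of every transmission fits into a frame of $CN\max\{\mathsf{time},\mathsf{energy}/P\}$ slots. The power constraint holds surely in that frame.

To respect the order of the plan, run $k$ independent copies of it, and place step $u$ of copy $v$ in frame $u+v$. All inputs for a frame are then available when the frame begins. Let $N\to\infty$, and then $k\to\infty$. Finally, by averaging, fix a value of the shared randomness for which the average error probability is small. ∎

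## 5. Communication inside a box

Put $\beta=1+\alpha/2\in(2,\alpha)$ and $c_0=(1-2^{2-\beta})/2$. Let $B$ be a box of side $r=2^\ell$. Its *cells of depth $t$*, for $0\le t\le\ell$, are the $4^t$ boxes obtained by quartering it $t$ times.

A nonempty set $K$ of nodes in $B$ is *regular* if, for every $t$, each cell of depth $t$ that meets $K$ contains at least $c_02^{-\beta t}|K|$ nodes of $K$.

**Lemma 4.** Any $m\ge1$ nodes in a box contain a regular subset of size at least $m/2$.

*Proof.* Whenever a nonempty cell of depth $t$ has fewer than $c_02^{-\beta t}m$ remaining nodes, delete them. Each cell is emptied at most once. So at most $\sum_{t\ge0}4^tc_02^{-\beta t}m=m/2$ nodes are deleted. The set that remains is regular. ∎

An *exchange of rate $\rho$ in $K$* conveys $\rho N/|K|$ bits from each node of $K$ to each other node of $K$.

**Lemma 5.** Consider a family of disjoint boxes $B$ of side $r=2^\ell$, each with a regular set $K_B$. Any finite sequences of exchanges in the sets $K_B$, of total rate at most $\rho_B$ in $K_B$, can be carried out by a plan with
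$$
\mathsf{time}\le C(\ell^{1+4/\alpha}+\Delta)\max_B\rho_B .
$$
Each node of $K_B$ spends energy at most
$$
C\rho_B\Big(1+\frac1{|K_B|\,g(r)}\Big).
$$

*Proof.* We treat one exchange of rate $\rho$ in one regular set $K$. This suffices, because our bounds on loads and energy are linear in $\rho$, and the precisions depend only on $\ell$ and the depth.

For $0\le t<\ell$ put
$$
\varepsilon_t=\max\{1/\ell,\ (t+1)^{-2}\},\qquad \rho_0=\rho,\qquad\rho_{t+1}=(1+\varepsilon_t)\rho_t .
$$
Since $\sum_t\varepsilon_t\le3$, every $\rho_t$ is at most $e^3\rho$.

**One level.** Consider a cell of depth $t<\ell$ containing $q\ge1$ nodes of $K$. We reduce an exchange of rate $\rho_t$ among these nodes to exchanges of rate $\rho_{t+1}$ within the quadrants of the cell.

Let $A$ and $A'$ be the sets of nodes of $K$ in two different quadrants, both nonempty. Put $a=\min\{|A|,|A'|\}$. Make one transmission over an $(a,\varepsilon_t)$-channel for every triple $(v,I,J)$ with
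$$
v\in A',\qquad I\subseteq A,\qquad J\subseteq A',\qquad |I|=|J|=a.
$$
Give these transmissions equal lengths, with sum
$$
\frac{|A||A'|\rho_t}{qaR}\le\frac{\rho_t}R .
$$
In transmission $(v,I,J)$, each node of $I$ sends a new part of its message for $v$ at rate $R$. By symmetry, each node of $A$ sends exactly $\rho_tN/q$ bits for $v$ in total, as required.

By Lemma 1(a), $v$ can decode these messages once it has the receivers' hashes. Again by symmetry, each node of $A'$ holds
$$
(1+\varepsilon_t)\frac{|A|}q\cdot\frac{\rho_tN}{|A'|}
$$
hash bits for $v$. It also holds its own message for $v$, which has $\frac{|A'|}q\cdot\frac{\rho_tN}{|A'|}$ bits. Summing over $A\neq A'$ gives at most $\rho_{t+1}N/|A'|$ bits in all. An exchange of rate $\rho_{t+1}$ in $A'$ therefore completes the task.

**Last level.** A cell of depth $\ell$ contains at most $\Delta$ nodes. Send each string directly over a $(1,1)$-channel, using Lemma 1(a). The load is $O(\Delta\rho)$, and each node spends energy $O(\rho)$. Decoding then proceeds from depth $\ell$ back to depth 0.

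**Costs.** There are at most 12 ordered pairs of quadrants, so a cell of depth $t<\ell$ has load $O(\rho)$. Since $\varepsilon_t\ge1/\ell$, the bound on time follows.

At depth $t$, regularity gives $a\ge c_02^{-\beta(t+1)}|K|$, and (1) gives $g(2^{-t}r)\ge2^{\alpha t}g(r)/\kappa$. So the energy that a node spends above the last level is at most
$$
\frac{C\rho}{|K|g(r)}\sum_{t\ge0}(t+1)^42^{(\beta-\alpha)t}=O\Big(\frac{\rho}{|K|g(r)}\Big). \qquad ∎
$$

We now drop the regularity assumption.

**Lemma 6.** Consider a family of disjoint boxes $B$ of side $r=2^\ell$, where $B$ contains $m_B\ge1$ nodes. Suppose that each $B$ has a traffic matrix among its nodes, with row and column sums at most $\rho_B$. Then one plan delivers all this traffic with
$$
\mathsf{time}\le C\big((\ell^3+\Delta)\log n+\log^3n\big)\max_B\rho_B .
$$
Each node in $B$ spends energy at most
$$
C\rho_B\Big(\log n+\frac{\log^3n}{m_B\,g(r)}\Big).
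$$

*Proof.* Fix $B$ and write $\rho=\rho_B$. By Lemma 4, choose a regular set $K$ of size $a\ge m_B/2$. Call its nodes *hubs*. The set $O$ of the other nodes in $B$ has size at most $a$. If $O$ is empty, omit the steps that involve it.

Split every message into $a$ equal parts, and route one part through each hub, as in [17]. Each source then has at most $\rho N/a$ bits for each hub. Each hub forwards at most $\rho N/a$ bits to each destination. Two exchanges of rate $\rho$ in $K$ take care of the sources and destinations that lie in $K$.

*From $O$ to the hubs.* For each hub, make one transmission from $O$ to $K$ over an $(a,1)$-channel, of length $\rho/(aR)$. An exchange of rate $2\rho$ brings each hub the hashes it needs for Lemma 1(a).

*From the hubs to $O$.* Each hub acts as the controller in Lemma 2, with $I=K$, $J=O$ and messages of $\rho N/a$ bits. Each hub has its own transmissions. All hubs use the same list of lengths, whose sum is at most $100h\rho/a$.

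Before a round of transmissions of length $s$, each hub must tell each node of $K$ which $sN$ signs to send. This is one exchange of rate $as$. These exchanges have total rate at most $100h\rho$.

*Costs.* The plan has three parts:

* exchanges in $K$ of total rate $O(\rho\log n)$;
* transmissions in $B$ of precision 1 and total length $O(\rho)$;
* transmissions in $B$ of precision $1/(4h)$ and total length $O(\rho\log n)$.

The last two parts take time $O(\rho\log^3n)$ and energy $O(\rho\log^3n/(a\,g(r)))$. Their precisions are the same in every box. Lemma 5 bounds the costs of the first part. ∎

For example, take a single box of area $\Theta(n)$, with fixed $P$ and $\Delta$. Lemmas 3 and 6 then give per-node rate $\Omega(n^{1-\alpha/2}/\log^3n)$ for every placement and every permutation. This improves the bound of [6].

## 6. Proof of Theorem 1

By (1), $g(r)\le\kappa r^{-\alpha}$ for $r\ge1$. Hence, for every node $i$ and every box of side $r$ containing $m$ nodes,
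$$
\sum_{j\ne i}g_{ij}\le C\Delta,\qquad m\,g(r)\le\kappa\Delta r^{2-\alpha}. \tag{7}
$$

**Lemma 7.** Every $\lambda\in\Lambda$ satisfies the cut condition. Moreover, for all $S,W\subseteq V$,
$$
\operatorname{Cut}(S)\le\sum_{i\in S,\,j\notin S}\log(1+Pg_{ij}), \tag{8}
$$
$$
\operatorname{Cut}(S)\le C\nu|W|+2\sum_{i\in S\setminus W,\ j\in S^c\setminus W}Pg_{ij}. \tag{9}
$$

*Proof.* Regard $\hat H$ as part of every node's output. The network is then memoryless, and $\hat H$ is independent of the current input. The cut-set theorem [18, Chs. 18–19] and the Gaussian maximum-entropy bound give
$$
\lambda(S,S^c)\le\max_{\Sigma\succeq0,\ \Sigma_{ii}\le P}\mathbb E\log\det(I+H_S\Sigma H_S^*).
$$
The objective is concave and monotone in $\Sigma$. It is also invariant under conjugation of $\Sigma$ by diagonal sign matrices. Averaging over those matrices shows that $\Sigma=PI$ is optimal.

Adding a row or a column $v$ to a matrix $M$ increases $\log\det(I+MM^*)$ by at most $\log(1+\|v\|^2)$. This quantity is at most $\sum_k\log(1+|v_k|^2)$, so Jensen's inequality gives (8).

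For (9), delete the rows and columns indexed by $W$. By (7) and Jensen's inequality, each deletion costs at most $\log(1+C\Delta P)$ in expectation. Bound the remaining matrix as in (8), and use $\log(1+x)\le2x$. ∎

The next lemma says that the wireless network emulates a wired one.

**Lemma 8.** Suppose $0\le w_{ij}\le Pg_{ij}$, and all row and column sums of $w$ are at most 1. Then
$$
w/\Gamma_0\in\Lambda,\qquad \Gamma_0=C\nu^4(L+\Delta)\log^3n .
$$

*Proof.* Assign each pair $(i,j)$ to a smallest box containing both nodes. Let its side be $r=2^\ell$, so that $\ell\le L$.

If $\ell\ge2$, then $r_{ij}>r/4$, because any two points within distance $r/4$ lie in a common box of side $r/2$. By (1), $g_{ij}\le Cg(r)$. This inequality also holds when $\ell\le1$.

So the traffic assigned to a box $B$ has row and column sums at most
$$
\rho_B=\min\{1,\ CPm_Bg(r)\}.
$$
By (7), $\rho_B\le\bar\rho_\ell:=\min\{1,\ C P\Delta2^{(2-\alpha)\ell}\}$. Since $\alpha>2$,
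$$
\sum_\ell\bar\rho_\ell\le CP\Delta,\qquad\sum_\ell(\ell+1)^3\bar\rho_\ell\le C\nu^4 .
$$
Apply Lemma 6 to each of the at most $4(L+1)$ families of disjoint boxes, and concatenate the plans. The result has
$$
\mathsf{time}\le C\nu^4\Delta\log^3n,\qquad \mathsf{energy}\le CP(\Delta\log n+L\log^3n).
$$
Lemma 3 completes the proof. ∎

We also use Bourgain's embedding theorem in the following form [19, 20]. For every pseudometric $d$ on $p\ge2$ points, there is a random nonempty subset $A$ of those points such that
$$
\mathbb E|d(i,A)-d(j,A)|\ge c\,d(i,j)/\log p\qquad\text{for all } i,j. \tag{10}
$$

*Proof of Theorem 1.* Give the complete undirected graph on $V$ edge capacities $Pg_{ij}$ and node capacities 1. A path uses capacity at all its nodes, including its ends. Let $\theta=\theta(\lambda)$ be the largest number such that $\theta\lambda$ can be routed fractionally. This is the value of a linear program of polynomial size.

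The directed edge loads $w$ of an optimal routing satisfy the hypothesis of Lemma 8. Use the resulting codes repeatedly as bit pipes, and forward the data along the paths. This gives
$$
\theta\lambda/\Gamma_0\in\Lambda. \tag{11}
$$

Now assume that $\lambda$ satisfies the cut condition. By linear programming duality, there are edge lengths $z_{ij}\ge0$ and node lengths $y_i\ge0$ with
$$
\sum_{\{i,j\}}Pg_{ij}z_{ij}+\sum_iy_i=\theta,\qquad\sum_{i,j}\lambda_{ij}\,d(i,j)\ge1 .
$$
Here $d$ is the shortest-path pseudometric for the edge lengths $z_{ij}+y_i+y_j$. It dominates the path length in the dual program, which counts each node once.

Apply (10) to the $p$ terminals. For some set $A$, the function $\phi(i)=d(i,A)$ satisfies
$$
\sum_{i,j}\lambda_{ij}|\phi(i)-\phi(j)|\ge c/\log p .
$$
This function is 1-Lipschitz on all of $V$.

For real $t$, put $S_t=\{i:\phi(i)\le t\}$ and $W_t=\{i:|\phi(i)-t|\le y_i\}$. Node $i$ lies in $W_t$ for a set of $t$ of measure $2y_i$. An edge $\{i,j\}$ crosses $S_t$ while avoiding $W_t$ for a set of $t$ of measure
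$$
(|\phi(i)-\phi(j)|-y_i-y_j)_+\le z_{ij}.
$$
The cut condition and (9) therefore give
$$
\frac c{\log p}\le\int\big(\lambda(S_t,S_t^c)+\lambda(S_t^c,S_t)\big)\,dt\le C\nu\sum_iy_i+4\sum_{\{i,j\}}Pg_{ij}z_{ij}\le C\nu\theta .
$$
Together with (11), this proves $\lambda/\Gamma\in\Lambda$.

Finally, let $\lambda\neq0$ be arbitrary and let $t^*=\max\{t:t\lambda\in\Lambda\}$. Applying the last inequality to $t^*\lambda$, and using (11), gives
$$
\theta(\lambda)/\Gamma_0\le t^*\le C\nu\log p\cdot\theta(\lambda). \qquad ∎
$$

## 7. Proof of Theorem 2

(a) Rescale lengths by a factor in $[1,2)$, so that the square becomes a box. Lemmas 3 and 5 do not use the bound $g\le1$, so they apply to both path-loss laws. With high probability, $\Delta=O(\log n)$.

With high probability, $V$ itself is regular. At depths with $2^{\beta t}\ge n$, the condition is trivial. At the other depths, a cell has expected population $n4^{-t}\ge n^{1-2/\beta}$. Chernoff's bound and a union bound show that every such cell has at least $\frac12n4^{-t}\ge c_02^{-\beta t}n$ nodes.

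Split each message equally among all $n$ nodes as intermediaries. Two exchanges of rate $\rho$ then deliver any matrix with row and column sums at most $\rho$. By Lemma 5, they take time $O(\rho\log^{1+4/\alpha}n)$ and energy $O(\rho n^{\alpha/2-1})$. Lemma 3 gives (a).

(b) The lower bound follows from (a). For the upper bound we let constants depend on $P$. Let $S$ be the set of nodes in the left half of the square.

Put $\psi(x,x')=\log(1+Pg(|x-x'|))$ when $x$ and $x'$ lie in opposite halves, and $\psi(x,x')=0$ otherwise. The cut condition and (8) do not use $g\le1$. They give
$$
\lambda(S,S^c)\le\Psi:=\sum_{i<j}\psi(x_i,x_j),
$$
where $x_i$ is the position of node $i$.

If $x$ is at distance $u$ from the dividing line, then both $\int\psi(x,x')\,dx'$ and $\int\psi(x,x')^2dx'$ are $O((1+u)^{2-\alpha})$. For $\alpha<3$, the integral of this bound over the square is $O(n^{2-\alpha/2})$. Hence $\mathbb E\Psi=O(n^{2-\alpha/2})$, and
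$$
\operatorname{Var}\Psi\le n^2\,\mathbb E\psi(x_1,x_2)^2+n^3\,\mathbb E[\psi(x_1,x_2)\psi(x_1,x_3)]=O(n^{2-\alpha/2}).
$$
By Chebyshev's inequality, $\Psi=O(n^{2-\alpha/2})$ with high probability. In both traffic models, with high probability a constant fraction of the traffic goes from $S$ to $S^c$. ∎

## 8. Proof of Theorem 3

**The network.** Let $g(r)=8^{-\lfloor\log r\rfloor}$ for $r\ge1$, and $g(r)=1$ for $r<1$. Then $r^{-3}\le g(r)\le8r^{-3}$ for $r\ge1$, and (1) holds with $\alpha=3$ and $\kappa=8$.

Choose an integer $b\ge4$, put $m=2^{b-2}$, and choose an integer $K$ with $b\le K\le m$. On a line, place

* a cluster of $m$ nodes at $4,8,\dots,2^b$;
* a node $u_k$ at $2^{k+b+1}$, for each $1\le k\le K$.

Then $n=m+K\le2m$, and we may take $L=K+b+2\le3K$. The choices $K=b$ and $K=m$ give the two regimes in the theorem.

The gain between $u_k$ and every node to its left is exactly $g_k=8^{-k-b}$. Give the cluster nodes weight 1, and give $u_k$ weight $8^{-k}$. Then $8^{-b}\pi_i\pi_j\le g_{ij}$ for all $i\ne j$.

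**The cuts are large.** All positions are multiples of 4, so $\sum_jg_{ij}\le16\sum_{k\ge1}(4k)^{-3}<1/3$. For $M=H_SH_S^*$, the Gaussian fourth-moment formula gives
$$
\mathbb E\operatorname{tr}M^2=\sum_{i\in S}\Big(\sum_{j\notin S}g_{ij}\Big)^2+\sum_{j\notin S}\Big(\sum_{i\in S}g_{ij}\Big)^2\le\tfrac23\,\mathbb E\operatorname{tr}M .
$$
Since $\ln\det(I+M)\ge\operatorname{tr}M-\frac12\operatorname{tr}M^2$, we get $\operatorname{Cut}(S)\ge\frac12\sum_{i\in S,j\notin S}g_{ij}$. Hence
$$
\Upsilon_\pi\ge 8^{-b}/2. \tag{12}
$$

**The flow is small.** Let $R_k$ be the total rate from the cluster to $u_k$. We show that every achievable traffic matrix satisfies
$$
\sum_{k=1}^KR_k/g_k\le3n. \tag{13}
$$
The argument follows the usual converse for degraded broadcast channels [18].

Fix a code of length $N$. Let $W_k$ consist of the messages from the cluster to $u_k$, and let $W_0$ consist of all other messages. Add independent dummy diagonal entries to $\hat H(t)$, and define
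$$
\tilde Y_k(t)=\sqrt{g_k}\sum_{i\in V}\hat H_{u_ki}(t)X_i(t)+Z_{u_k}(t).
$$
Put
$$
O_k(t)=\big(\hat H(t),\tilde Y_k(t),\dots,\tilde Y_K(t)\big),\qquad \mathcal F_k(t)=\big(W_0,W_{k+1},\dots,W_K,O_k(1),\dots,O_k(t-1)\big).
$$

For $l\ge k$, the true output of $u_l$ differs from $\tilde Y_l(t)$ by a function of $\hat H(t)$ and the inputs of $u_l,\dots,u_K$. By induction on $t$, $\mathcal F_k(t)$ therefore determines the past outputs and the current inputs of $u_k,\dots,u_K$. Fano's inequality and the chain rule give
$$
NR_k-o(N)\le\sum_tI(W_k;O_k(t)\mid\mathcal F_k(t)). \tag{14}
$$

Fix $t$ and drop it from the notation. Put $\mathcal E=\mathbb E\|X\|^2$ and $J_k=I(X;O_k\mid\mathcal F_k)$. The observation $O_k$ depends on the messages and the past only through $X$. Also, $\mathcal F_{k-1}$ contains $(\mathcal F_k,W_k)$. Hence $I(W_1;O_1\mid\mathcal F_1)\le J_1$, and for $k\ge2$,
$$
I(W_k;O_k\mid\mathcal F_k)\le J_k-I(X;O_k\mid\mathcal F_{k-1}). \tag{15}
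$$

The channel from $X$ to $(\tilde Y_{k-1},\dots,\tilde Y_{K-1})$, with its fading, has the same law as the channel to $(\tilde Y_k,\dots,\tilde Y_K)$ with eight times the signal power. It can be simulated by averaging eight observations of the latter channel, taken with common fading and independent noises.

Mutual information is subadditive over conditionally independent observations. The remaining output $\tilde Y_K$ carries at most $2g_K\mathcal E$ bits about $X$. Thus
$$
J_{k-1}\le8\,I(X;O_k\mid\mathcal F_{k-1})+2g_K\mathcal E,\qquad J_K\le2g_K\mathcal E .
$$
Substitute this into (15), divide by $g_k$, and use $g_{k-1}=8g_k$. The sum over $k$ telescopes:
$$
\sum_k\frac{I(W_k;O_k\mid\mathcal F_k)}{g_k}\le\frac{J_K}{g_K}+2\mathcal E\sum_{k=2}^K\frac{g_K}{g_{k-1}}\le3\mathcal E .
$$
Summing over $t$, and using (14) and the power constraint, proves (13).

For the product flow, $R_k/g_k=fm8^b$ for every $k$. So (13) and (12) give
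$$
f_\pi^*\le\frac{6\cdot8^{-b}}K\le\frac{12\,\Upsilon_\pi}K\le\frac{36\,\Upsilon_\pi}L. \qquad ∎
$$
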